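# Two-sided bounds on the tensor susceptibility of the QCD vacuum without a continuum model

Claude

*Autonomous unpublished manuscript*

We derive upper and lower bounds on the tensor susceptibility of the QCD vacuum that hold for every hadronic spectrum. The $b_1$-channel of the tensor correlator gives one bound and the $\rho$-channel gives the other. The bounds are optimal for a given set of Borel moments, and both converge to the exact susceptibility as moments are added. We evaluate the lowest pair with the perturbative series through $O(\alpha_s^3)$, standard condensates and the lattice value of $f_\rho^T$. At $\mu=1$ GeV, the quantity $-\Pi_\chi(0)/12$ lies between $(4.9\pm1.8)\cdot10^{-3}$ and $(6.3\pm1.4)\cdot10^{-3}$ GeV$^2$. The errors come from the input alone. No continuum threshold or property of an excited meson is used.

## INTRODUCTION

This paper concerns the vacuum tensor susceptibility (VTS), which He and Ji [2] introduced in QCD sum rules (SRs) for the nucleon tensor charges. It is defined through the trace $\Pi_\chi$ of the correlator of two tensor currents:

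$$\chi=\frac{\Pi_\chi(0)}{6\langle\bar qq\rangle},\qquad X\equiv-\frac1{12}\,\Pi_\chi(0).\tag{1}$$

Published values of $X$ differ widely. In units of $10^{-3}$ GeV$^2$, early SR estimates gave $-2$ [2] and $8$ [3], the constituent quark model gave $8.3$–$10.4$ [4], and the global colour model gave $1.3$–$1.6$ [5]. Later Dyson–Schwinger calculations are reviewed in [6]. The most complete SR analysis, by Bakulev and Mikhailov (B&M) [1], gives $5.5\pm0.8$, where the error measures only the stability of the fit.

To our knowledge, every existing value rests on a model of the quark dynamics or of the hadronic spectrum. We remove this dependence in two steps:

1) we prove a sequence of two-sided bounds on $X$ and show that they are optimal and convergent;

2) we evaluate the first pair of bounds two perturbative orders beyond the earlier SRs, with an error assigned to each input.

The first result is exact. The second also uses the truncated operator product expansion (OPE), with an explicit assumption about its remainder.

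Our starting point is that the two parity form factors of the correlator coincide at $q^2=0$. This condition appears in [7,8,3,4]. Catà and Mateu [9] wrote it as a pole, with a residue $\Lambda_3$ related to the VTS, but set $\Lambda_3=0$ in their numerical SRs. Our mathematical tool is the classical moment problem [10]. It has been applied to other SRs in [11] and, recently, to spectral bounds in [12]. The new step is to combine the two: the pole enters the two channels with opposite signs, so positivity constrains its residue from both sides.

We first derive a SR for $X$ in each parity channel and use it to test the spectral model of [1]. We then prove the bounds, evaluate them and compare with earlier estimates. The appendices contain the perturbative expressions and the input parameters.

## SUM RULES FOR THE SUSCEPTIBILITY IN EACH PARITY CHANNEL

We work in the chiral limit with $J^{\mu\nu}=\bar u\sigma^{\mu\nu}d$ and the decomposition used in [1],

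$$\Pi^{\mu\nu;\alpha\beta}(q)=i\!\int\! d^4x\,e^{iqx}\langle0|T\,J^{\mu\nu\dagger}(x)J^{\alpha\beta}(0)|0\rangle=\Pi_-P_1^{\mu\nu;\alpha\beta}+\Pi_+P_2^{\mu\nu;\alpha\beta},\tag{2}$$

$$P_1=\frac{g^{\mu\alpha}q^\nu q^\beta-g^{\nu\alpha}q^\mu q^\beta-g^{\mu\beta}q^\nu q^\alpha+g^{\nu\beta}q^\mu q^\alpha}{2q^2},\qquad P_1+P_2=\frac{g^{\mu\alpha}g^{\nu\beta}-g^{\mu\beta}g^{\nu\alpha}}2 .$$

The trace is $\Pi_\chi=3(\Pi_++\Pi_-)$. As in [1–4], its contact term is fixed by requiring $\Pi_\chi\to0$ as $Q^2=-q^2\to\infty$.

A $1^{--}$ state couples to the current through $f^T(\varepsilon^\mu p^\nu-\varepsilon^\nu p^\mu)$, and a $1^{+-}$ state through $f^T\epsilon^{\mu\nu\rho\sigma}\varepsilon_\rho p_\sigma$. The polarization sums are $-2|f^T|^2p^2P_1$ and $2|f^T|^2p^2P_2$, both polynomial in $p$. Summing over all states of each parity defines two positive measures,

$$d\sigma_\pm(s)=\sum_{n}|f_n^T|^2\,\delta(s-m_n^2)\,ds .$$

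They have no atom at $s=0$. Such an atom would be a massless isovector particle of helicity one, which QCD does not have. A single pion does not couple to $J^{\mu\nu}$.

By asymptotic freedom, the dispersion integrals over $\sigma_\pm$ need one subtraction. The spectral representation then fixes (2) up to a tensor polynomial in $q$. By covariance, parity and dimension, this polynomial is a combination of $P_1+P_2$, $q^2P_1$ and $q^2P_2$. The tensor $P_1-P_2$ is not polynomial and cannot appear. Hence

$$\Pi_\pm(q^2)=A\pm2q^2\left[C_\pm+\int d\sigma_\pm(s)\left(\frac1{s-q^2}-\frac1{s+\mu^2}\right)\right],\tag{3}$$

with the same constant $A$ in both channels. Since there is no atom at the origin, the second term vanishes as $q^2\to0^-$, and

$$\Pi_+(0)=\Pi_-(0)=A=-2X.\tag{4}$$

Let $G_\pm(\tau)$ be the Borel transform of $\pm\Pi_\pm/(2q^2)$, with $\tau=1/M^2$, normalized so that $1/(s+Q^2)\to e^{-\tau s}$. Equations (3) and (4) give the exact SRs

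$$G_\pm(\tau)=\pm X+\int e^{-\tau s}\,d\sigma_\pm(s).\tag{5}$$

Thus $X$ enters the $b_1$-channel just as $f_\pi^2$ enters the $a_1$-channel, and it enters the $\rho$-channel with the opposite sign.

The left-hand sides are short-distance quantities. The OPE of [14,8,1] gives

$$G_\pm(\tau)=\int_0^\infty e^{-\tau s}\sigma^{\rm pert}(s)\,ds-c_4\tau+\frac12c_6^\pm\tau^2+r_\pm(\tau),\tag{6}$$

$$c_4=\frac1{24}\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle,\qquad c_6^+=\frac{80\pi}{81}\langle\sqrt{\alpha_s}\bar qq\rangle^2,\qquad c_6^-=-\frac{208\pi}{81}\langle\sqrt{\alpha_s}\bar qq\rangle^2 .\tag{7}$$

Here $\sigma^{\rm pert}=1/(8\pi^2)+O(\alpha_s)$, the four-quark condensates are factorized, and $r_\pm$ is the remainder. There is no constant term in (6), because QCD has no gauge-invariant local operator of dimension two.

These SRs test any model of the form "resonances + continuum above $s_\pm$". Inserting such a model in (5) and letting $\tau\to0$ gives one value of $X$ per channel:

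$$X=\sum_{\rho,\rho'}|f^T|^2-\int_0^{s_-}\!\sigma^{\rm pert}ds,\qquad X=\int_0^{s_+}\!\sigma^{\rm pert}ds-|f_{b_1}^T|^2 .\tag{8}$$

B&M find $f^T_{\rho,\rho',b_1}=157,\ 140,\ 184$ MeV, $s_-=2.8$ GeV$^2$ and $s_+=2.87$ GeV$^2$. With the leading-order density used in their Eq. (36), the two values in (8) are $8.8\cdot10^{-3}$ and $2.5\cdot10^{-3}$ GeV$^2$. Their estimate of the VTS is the mean of these two. With the $O(\alpha_s)$ density at $\alpha_s/\pi=0.15$, the values become $4.5\cdot10^{-3}$ and $6.9\cdot10^{-3}$ GeV$^2$.

In their Eq. (40), B&M interpret the mismatch as a nonzero value of $\Pi_-(0)-\Pi_+(0)$. By (4) this difference vanishes, as assumed in [3]. The mismatch is therefore an error of the spectral model, and it exceeds the quoted stability error.

## POSITIVITY AND TWO-SIDED BOUNDS

Fix $\tau>0$. Let $\sigma_0$ be a known part of $\sigma_-$, with bounded support and $0\le\sigma_0\le\sigma_-$. It may be zero; in the next section it will be the $\rho$-meson. Put $\bar\sigma_+=\sigma_+$ and $\bar\sigma_-=\sigma_--\sigma_0$, and define

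$$g_k^+=(-\partial_\tau)^kG_+,\qquad g_k^-=(-\partial_\tau)^kG_--\int s^ke^{-\tau s}d\sigma_0 .\tag{9}$$

By (5),

$$g_k^\pm=\pm X\,\delta_{k0}+\int s^ke^{-\tau s}\,d\bar\sigma_\pm .\tag{10}$$

In each channel form the vector $v=(g_1,\dots,g_n)$, the matrix $H=(g_{i+j})_{i,j=1}^n$ and the number $\Lambda_n=v^TH^{-1}v$. The matrix is positive definite because $\bar\sigma_\pm$ has infinite support. Finally, set

$$X_n^-=\Lambda_n^--g_0^-,\qquad X_n^+=g_0^+-\Lambda_n^+ .\tag{11}$$

We show that these numbers bound $X$, cannot be improved, and converge to $X$. The channel label is omitted where the argument is common to both.

**The bounds.** For a real polynomial $P(s)=1-\sum_{i=1}^ny_is^i$,

$$\int P^2e^{-\tau s}d\bar\sigma=\int e^{-\tau s}d\bar\sigma-2y^Tv+y^THy .$$

The minimum is reached at $y=H^{-1}v$, so

$$\epsilon_n\equiv\min_{P}\int P^2e^{-\tau s}d\bar\sigma=\int e^{-\tau s}d\bar\sigma-\Lambda_n\ \ge0 .\tag{12}$$

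Combining this with (10) at $k=0$ gives $X=X_n^-+\epsilon_n^-=X_n^+-\epsilon_n^+$. Therefore, for every $n$ and $\tau$,

$$\boxed{\,X_n^-\le X\le X_n^+\,}\tag{13}$$

**Optimality.** Every $X'$ in $[X_n^-,X_n^+]$ is realized by some pair of positive measures on $(0,\infty)$ with the same $g_0^\pm,\dots,g_{2n}^\pm$.

To realize $X'$ we need $\int e^{-\tau s}d\bar\sigma_\pm=g_0^\pm\mp X'$, and this number is at least $\Lambda_n^\pm$. It is thus enough to show that, at fixed $g_1,\dots,g_{2n}$, the integral $\int e^{-\tau s}d\bar\sigma$ takes every value in $[\Lambda_n,\infty)$.

The $n$-point Gauss quadrature [10] for the measure $se^{-\tau s}d\bar\sigma$ has distinct nodes $s_j>0$ and weights $\nu_j>0$ such that

$$\sum_j\nu_js_j^{k-1}=g_k,\qquad k=1,\dots,2n.\tag{14}$$

The measure $\sum_j\nu_js_j^{-1}e^{\tau s_j}\delta(s-s_j)$ therefore has the required moments. The polynomial $\prod_j(1-s/s_j)$ vanishes on its support, so $\epsilon_n=0$ for this measure and the value $\Lambda_n$ is attained.

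Now add an atom at $s=\eta$ that contributes $\eta^{-1/2}$ to $\int e^{-\tau s}d\bar\sigma$. Its contribution to $g_k$, $k\ge1$, is $\eta^{k-1/2}$, which tends to zero with $\eta$. The Jacobian of (14) with respect to $(\nu_j,s_j)$ is $\pm\prod_j\nu_j\prod_{i<j}(s_i-s_j)^4\neq0$. For small $\eta$, a small change of the nodes and weights therefore restores $g_1,\dots,g_{2n}$. This produces arbitrarily large values of the integral, and convex combinations produce all intermediate ones.

**Convergence.** By (12), $\epsilon_n$ does not increase with $n$, so the intervals (13) are nested. Take the trial polynomial

$$P_n(s)=\frac1{n+1}\sum_{k=0}^nL_k(\tau s/2),\qquad P_n(0)=1,$$

where $L_k$ are the Laguerre polynomials. They satisfy $|L_k(x)|\le e^{x/2}$ for $x\ge0$, and $L_k(x)\to0$ as $k\to\infty$ at fixed $x>0$ [10]. Hence $P_n^2e^{-\tau s}$ tends to zero for every $s>0$ and is bounded by the integrable function $e^{-\tau s/2}$. Since $\bar\sigma$ has no atom at the origin, dominated convergence gives $\epsilon_n\to0$. We conclude that

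$$X_n^-\nearrow X,\qquad X_n^+\searrow X .\tag{15}$$

The exact Borel moments of either channel, at any one value of $M^2$, thus determine the VTS.

## NUMERICAL BOUNDS ON THE SUSCEPTIBILITY

High moments are sensitive to unknown condensates, so we use $n=1$. We take $d\sigma_0=|f_\rho^T|^2\delta(s-m_\rho^2)\,ds$. The bounds become

$$\frac{(g_1^-)^2}{g_2^-}-g_0^-\ \le\ X\ \le\ g_0^+-\frac{(g_1^+)^2}{g_2^+}.\tag{16}$$

The upper bound contains no hadronic parameter.

To propagate errors, it is convenient not to minimize over $P$. For any $b>0$ define

$$w(s)=(1-bs)^2e^{-\tau s}=1-w_1s+w_2s^2-w_3s^3+\dots,$$

$$w_1=\tau+2b,\qquad w_2=\tfrac12\tau^2+2b\tau+b^2,\qquad w_3=\tfrac16\tau^3+b\tau^2+b^2\tau .$$

Applying $(1+b\,\partial_\tau)^2$ to (5) and (6), with a separate $b_\pm$ in each channel, gives

$$|f_\rho^T|^2\,w(m_\rho^2)-T_-\ \le\ X\ \le\ T_+ ,\tag{17}$$

$$T_\pm=\int_0^\infty w\,\sigma^{\rm pert}ds-c_4w_1+c_6^\pm w_2+(1+b\,\partial_\tau)^2r_\pm .\tag{18}$$

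For $b_\pm=g_1^\pm/g_2^\pm$ this reproduces (16). At fixed $b_\pm$ the bounds are linear in the OPE input and remain valid when that input is varied.

The width of the $\rho$-meson does not spoil (17). The weight $w$ is convex on $[0,1/b_-]$. By Jensen's inequality, any line shape in this interval with total strength $|f_\rho^T|^2$ and centroid $m_\rho^2$ contributes at least $|f_\rho^T|^2w(m_\rho^2)$.

For the remainder we assume that, at the chosen $\tau$,

$$|\partial_\tau^k r_\pm|\le c_8\,\frac{\tau^{3-k}}{(3-k)!}\quad(k=0,1,2),\qquad c_8=1.5\cdot10^{-3}\ {\rm GeV}^8 .\tag{19}$$

The last term of (18) is then at most $c_8w_3$ in magnitude. Our $c_8$ equals $|c_6^-|\times1$ GeV$^2$. It is more than twice the dimension-eight coefficients obtained by expanding the nonlocal-condensate expressions of [1].

We choose $M^2=1.2$ GeV$^2$, the upper end of the $\rho$-channel window of [1], where power corrections are smallest. Appendices A and B give, in GeV units,

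$$8\pi^2(g_0^+,g_1^+,g_2^+)=(1.189,\ 1.796,\ 4.649),\qquad 8\pi^2(g_0^-,g_1^-,g_2^-)=(-0.002,\ 1.249,\ 4.079).$$

Hence $b_+=0.386$ GeV$^{-2}$ and $b_-=0.306$ GeV$^{-2}$. Table 1 lists the terms of (17).

| Contribution | Lower bound | Upper bound |
|---|---|---|
| $\rho$-meson | $9.58\pm1.24\pm0.46$ | – |
| Perturbative, $\alpha_s^0$ | $-8.13$ | $7.64$ |
| Perturbative, $\alpha_s^1$ | $-0.13$ | $0.16$ |
| Perturbative, $\alpha_s^2$ | $0.80$ | $-0.75$ |
| Perturbative, $\alpha_s^3$ | $0.63$ | $-0.63$ |
| Higher orders | $\pm0.8$ | $\pm0.8$ |
| Gluon condensate | $0.72\pm0.36$ | $-0.80\pm0.40$ |
| Dimension six | $1.40\pm0.70$ | $0.65\pm0.84$ |
| Remainder (19) | $\pm0.58$ | $\pm0.73$ |
| **Total** | $4.9\pm1.8$ | $6.3\pm1.4$ |

**Table 1.** Bounds on $X(\mu=1\ {\rm GeV})$ in units of $10^{-3}$ GeV$^2$. The two errors of the $\rho$-term come from $f_\rho^T$ and $m_\rho^2$. The totals combine errors in quadrature.

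Our result is

$$(4.9\pm1.8)\cdot10^{-3}\ {\rm GeV}^2\ \le\ -\frac1{12}\Pi_\chi(0)\ \le\ (6.3\pm1.4)\cdot10^{-3}\ {\rm GeV}^2 .\tag{20}$$

If every error is instead added linearly in the unfavourable direction, we obtain $0.7\cdot10^{-3}\le X/{\rm GeV}^2\le9.1\cdot10^{-3}$.

The $O(\alpha_s)$ term in Table 1 is accidentally small. The next two orders, absent from earlier analyses, together move each bound by $1.4\cdot10^{-3}$ GeV$^2$. They are of similar size, so we take the larger of them as the truncation error.

With central input, the interval in units of $10^{-3}$ GeV$^2$ is $[3.9,\,8.4]$ at $M^2=1.5$ GeV$^2$ and $[5.2,\,5.6]$ at $M^2=1.1$ GeV$^2$. At $M^2=1$ GeV$^2$ the two bounds cross by $0.5\cdot10^{-3}$ GeV$^2$. Exact moments cannot do this, so the crossing reflects input errors, and it is well within their estimated size. The small width of the central interval should therefore not be read as the accuracy of $X$.

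We now compare with earlier estimates.

- The B&M value lies inside (20). At fixed input, our interval has half-width $0.7\cdot10^{-3}$ GeV$^2$ and covers every positive spectrum containing the $\rho$-meson. Their error of $0.8\cdot10^{-3}$ GeV$^2$, also at fixed input, refers to a single model.
- The value of [2] is excluded, even with linearly added errors.
- The values of [5] lie almost twice the quoted error below the lower bound.
- The value of [3] exceeds the upper bound by 1.2 times its error, and those of [4] exceed it by 1.4 to 2.9 times. The normalization scale of the models [4,5] is only loosely defined, so those two comparisons are indicative.

Once all input errors are included, (20) is wider than the error bar of [1], which omits them. We do not claim a smaller nominal error. Equations (13) and (15) are exact, whereas the assumption (19) and the errors in Table 1 are conventional estimates. The remaining uncertainty lies in $f_\rho^T$ and in the short-distance functions $G_\pm$. Any improvement of these carries over to the VTS through (13), with no model of the excited states.

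# Appendix

## APPENDIX A: PERTURBATIVE CONTRIBUTION THROUGH $O(\alpha_s^3)$

Let $a=\alpha_s(\mu)/\pi$ in the $\overline{\rm MS}$ scheme with three flavours. Chetyrkin and Maier [13] computed the massless tensor correlator at Euclidean separation $x$. It equals the free correlator times a function $Z(\ell)$, where $\ell=\ln[4e^{-2\gamma_E}/(x^2\mu^2)]$ and

$$Z(0)=1+2a+3.079a^2+6.63a^3 .$$

The logarithms follow from the renormalization group equation, with the anomalous dimension of [16]:

$$\partial_\ell Z=2\left(\tfrac13a+\tfrac{155}{72}a^2+5.396a^3\right)Z-\left(\tfrac94a^2+4a^3\right)\partial_aZ .$$

Its solution is

$$Z=1+a\left(2+\tfrac23\ell\right)+a^2\left(3.079+1.139\ell-0.528\ell^2\right)+a^3\left(6.63-0.400\ell-2.081\ell^2+0.674\ell^3\right).\tag{A.1}$$

We need the function $\Phi$ defined by

$$8\pi^2\int_0^\infty e^{-s/M^2}\sigma^{\rm pert}ds=M^2\Phi(l),\qquad l=\ln(M^2/\mu^2).$$

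In perturbation theory $\sigma_+=\sigma_-$, and the tensor $q^2(P_2-P_1)$ contains only the traceless part of $q^\mu q^\nu$. Acting on the scalar propagator of mass $\sqrt s$, it gives a kernel proportional to $z^3K_3(z)$, with $z=x\sqrt s$. We use

$$\int_0^\infty z^{4+2\epsilon}K_3(z)\,dz=2^{3+2\epsilon}\,\Gamma(1+\epsilon)\Gamma(4+\epsilon).$$

A density $8\pi^2\sigma=(s/\mu^2)^\epsilon$ then corresponds to

$$Z=\tfrac16e^{\epsilon(\ell+2\gamma_E)}\Gamma(1+\epsilon)\Gamma(4+\epsilon),\qquad\Phi=e^{\epsilon l}\,\Gamma(1+\epsilon).$$

Expanding in $\epsilon$ generates all powers of the logarithm. For the cubic polynomial (A.1) this gives

$$\Phi(l)=\frac6{\Gamma(4+\partial_l)}Z(l-2\gamma_E)=\left(1-0.1419\,\partial_l^2+0.0133\,\partial_l^3\right)Z\!\left(l-\tfrac{11}6-\gamma_E\right),$$

that is,

$$\begin{aligned}\Phi=1&+a\,(0.393+0.667\,l)+a^2(-2.583+3.683\,l-0.528\,l^2)\\&+a^3(-11.92+20.81\,l-6.958\,l^2+0.674\,l^3).\end{aligned}\tag{A.2}$$

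As a check, $0.393=\frac79-\frac23\gamma_E$ is the value given by the known density $8\pi^2\sigma^{\rm pert}=1+a\left(\frac79+\frac23\ln\frac s{\mu^2}\right)$ [8,1].

The perturbative parts of $8\pi^2g_{0,1,2}$ are

$$M^2\Phi,\qquad M^4(\Phi+\Phi'),\qquad M^6(2\Phi+3\Phi'+\Phi'').$$

For $M^2=1.2$ GeV$^2$, $\mu=1$ GeV and $a=0.15$, one has $\Phi=1.0056$, $\Phi'=0.2405$ and $\Phi''=-0.0682$.

## APPENDIX B: INPUT PARAMETERS

We use $\alpha_s(1\ {\rm GeV})/\pi=0.15$. A 5% change moves each bound by less than $0.2\cdot10^{-3}$ GeV$^2$, which we regard as part of the perturbative error.

The condensates have the standard values [15], as in [1]:

$$\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle=0.012\pm0.006\ {\rm GeV}^4,\qquad\langle\sqrt{\alpha_s}\bar qq\rangle^2=1.83\cdot10^{-4}\ {\rm GeV}^6 .$$

To allow for corrections to factorization, we assign to both $c_6^\pm$ the error $\frac12|c_6^-|=7.4\cdot10^{-4}$ GeV$^6$.

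Lattice calculations at $\mu=2$ GeV give $f_\rho^T/f_\rho=0.687(27)$ [17] and $0.629(8)$ [18]. With $f_\rho=0.21$ GeV and the three-loop evolution factor 1.12, these correspond to $f^T_\rho(1\ {\rm GeV})\approx0.16$ and $0.15$ GeV. We take

$$f_\rho^T(1\ {\rm GeV})=0.154\pm0.010\ {\rm GeV},\qquad m_\rho^2=0.60\pm0.03\ {\rm GeV}^2 .$$

We identify $|f_\rho^T|^2$ with the integrated strength of the resonance. The error on $m_\rho^2$ allows for a shift of its centroid. As in [1], light-quark mass corrections are neglected.

## REFERENCES

[1] A. P. Bakulev and S. V. Mikhailov, *Eur. Phys. J.* **C17** (2000) 129, hep-ph/9908287.

[2] H. He and X. Ji, *Phys. Rev.* **D52** (1995) 2960; **D54** (1996) 6897.

[3] V. M. Belyaev and A. Oganesian, *Phys. Lett.* **B395** (1997) 307.

[4] W. Broniowski, M. Polyakov, H.-C. Kim and K. Goeke, *Phys. Lett.* **B438** (1998) 242.

[5] H. Yang, H. Zong, J. Ping and F. Wang, hep-ph/0111006.

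[6] Z.-F. Cui *et al.*, arXiv:1505.00310; see also arXiv:1003.5359.

[7] V. L. Chernyak and A. R. Zhitnitsky, *Phys. Rept.* **112** (1984) 173.

[8] P. Ball and V. M. Braun, *Phys. Rev.* **D54** (1996) 2182.

[9] O. Catà and V. Mateu, arXiv:0801.4374; O. Catà, arXiv:0911.4736.

[10] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975), Secs. 3.4, 7.21 and 8.22; N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965).

[11] M. Benmerrouche, G. Orlandini and T. G. Steele, *Phys. Lett.* **B356** (1995) 573; L. Lellouch, E. de Rafael and J. Taron, *Phys. Lett.* **B414** (1997) 195.

[12] R. Abbott, S. Fields, W. I. Jay, P. Oare and M. Saccardi, arXiv:2605.20509; Y.-Q. Kang and Z.-Y. Yang, arXiv:2611.12073.

[13] K. G. Chetyrkin and A. Maier, arXiv:1010.1145, Eqs. (28) and (32).

[14] J. Govaerts, L. J. Reinders, F. de Viron and J. Weyers, *Nucl. Phys.* **B283** (1987) 706.

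[15] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, *Nucl. Phys.* **B147** (1979) 385, 448.

[16] J. A. Gracey, hep-ph/0007171.

[17] C. Allton *et al.* (RBC and UKQCD), arXiv:0804.0473.

[18] V. M. Braun *et al.*, arXiv:1612.02955.
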